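\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newenvironment{myenumerate}{\begin{enumerate}[label=\upshape(\textit{\roman*})]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[The real zeros of random fewnomials]{An upper bound theorem for the real zeros of random fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_n\subset\RR^n$ be finite sets of sizes $t_1,\dots,t_n\ge2$. A \emph{fewnomial system} with these supports consists of the $n$ functions
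$$f_i(x)=\sum_{a\in A_i}c_{i,a}\,x^a,\qquad x\in\RR^n_{>0}.$$
We write $Z(f)$ for the number of their non-degenerate common zeros in $\RR^n_{>0}$.
The coefficients $c_{i,a}$ will be independent random variables.
Call a random variable $c$ \emph{$L$-regular} if $0<\EE|c|<\infty$ and $c/\EE|c|$ has a density $\phi$ with $\max\{1,|x|\}\,\phi(x)\le L$.
A centered Gaussian is $1/\pi$-regular, whatever its variance.
Our main result is this:

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every system with independent $L$-regular coefficients satisfies
\begin{equation}\label{eq:main}
\EE Z(f)\le (CL)^n\,t_1\cdots t_n .
\end{equation}
\end{theorem}

Kushnirenko conjectured that $Z(f)\le(t_1-1)\cdots(t_n-1)$ for every choice of real coefficients.
This is true for $n=1$ by Descartes' rule, and its tropical analogue is a theorem of Bihan \cite{bihan}.
In general it is false \cite{haas}, and the worst-case bounds of Khovanskii \cite{khovanskii} and Bihan and Sottile \cite{bihansottile} grow exponentially with the number of terms.
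For Gaussian coefficients of arbitrary variances, the best earlier bound we know of is $4^{-n}\prod_i t_i(t_i-1)$, due to Erg\"ur, Telek and Tonelli-Cueto \cite{ett}.

Theorem~\ref{thm:main} removes the square, so Kushnirenko's bound holds on average up to a constant factor per equation.
Only this constant can still be improved, since suitable variances bring $\EE Z(f)$ arbitrarily close to $2^{-n}\prod_i(t_i-1)$ or above it (see Section~\ref{sec:unmixed}).
The coefficients need not be centered, and so we also learn something about every fixed system:

\begin{corollary}\label{cor:smoothed}
Take any system with non-zero real coefficients, and multiply each coefficient by an independent uniform random number from $[1-\delta,1+\delta]$, where $0<\delta\le1$. The resulting system satisfies
$$\EE Z(f)\le (C/\delta)^n\,t_1\cdots t_n .$$
\end{corollary}
\begin{proof}
Each normalized coefficient has density at most $1/(2\delta)$ and takes values in $[-2,2]$. Hence it is $1/\delta$-regular, and \eqref{eq:main} applies.
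\end{proof}

There are far fewer zeros if the equations share their support.
Let $E_n(t)$ be the supremum of $\EE Z(f)$ over all systems with $A_1=\dots=A_n$ of size $t$ and centered Gaussian coefficients $c_{i,a}$ whose variance depends only on $a$.
B\"urgisser, Erg\"ur and Tonelli-Cueto \cite{bet} showed that $E_n(t)\le2^{1-n}\binom tn$.
The true exponent of $t$ turns out to be $\lceil n/2\rceil$.

\begin{theorem}\label{thm:unmixed}
Fix $n$ and let $t\to\infty$.
\begin{myenumerate}
\item If $n$ is odd, then $E_n(t)=\Theta(t^{(n+1)/2})$.
\item If $n$ is even, then $E_n(t)=\Omega(t^{n/2})$ and $E_n(t)=O\big(t^{n/2}(\log t)^{3n+3}\big)$.
\end{myenumerate}
\end{theorem}

Finally, suppose that all coefficients are standard Gaussians.
For $n=1$ the largest possible value of $\EE Z(f)$ has order $\sqrt{t_1}$, by a result of Jindal, Pandey, Shukla and Zisopoulos \cite{jpsz}.
For general $n$, let $V_0$ be the number of vertices of the Minkowski sum of the polytopes $\operatorname{conv}A_i$.
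B\"urgisser \cite{burgisser} proved $\EE Z(f)\le(2\pi)^{-n/2}V_0\prod_i(t_i-1)$ and conjectured that
\begin{equation}\label{eq:conj}
\EE Z(f)\le\kappa(n)\,V_0\sqrt{t_1\cdots t_n}
\end{equation}
for some function $\kappa$.
This conjecture is false for every $n\ge2$, but only by logarithmic factors.

\begin{theorem}\label{thm:standard}
There are absolute constants $c,C>0$ such that the following holds for standard Gaussian coefficients.
\begin{myenumerate}
\item For all supports, $\EE Z(f)\le C^n\,V_0\prod_i\sqrt{t_i}\,(\log t_i)^2$.
\item For all $n\ge2$ and $t\ge6$ there are supports $A_i\subset\ZZ_{\ge0}^n$ with $\max_it_i=t$ and $V_0\le2^n$ for which
$$\EE Z(f)\ge c^n\sqrt{t_1\cdots t_n}\,(\log t)^{\lfloor n/2\rfloor}.$$
\end{myenumerate}
\end{theorem}

For $n=2$ our example has $A_1=A_2$. It follows that $E_2(t)=\Omega(t\log t)$, so the logarithm in Theorem~\ref{thm:unmixed} cannot be dropped altogether.

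We do not determine the optimal powers of the logarithms, nor the optimal constant in \eqref{eq:main}.
Our proof gives $C<10^8$, so for small $t_i$ the bound of \cite{ett} is still the better one.

\begin{conjecture}\,
\begin{myenumerate}
\item For centered Gaussian coefficients, $\EE Z(f)\le2^{-n}\prod_i(t_i-1)$.
\item For even $n$, $E_n(t)=\Theta(t^{n/2}\log t)$.
\end{myenumerate}
\end{conjecture}

\subsection{A comment on Winter's volume--flag inequality}

Our strategy is taken from Winter's recent proof \cite{winter} that the Mahler volume of a centrally symmetric polytope is bounded in terms of its number of flags.
There, each point of the dual space orders the vertices of the polytope.
This cuts the dual space into regions, and each region is weighted by a determinant.
Winter reads the determinant as the Jacobian of a linear map and sorts the regions into classes, one per flag.
Convexity then shows that the images of the regions in one class do not overlap.

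Here each point of the orthant orders the terms of the system, and the determinants come from the Kac--Rice formula.
We treat them in the same way, with a different choice of classes.
A class is given by roughly half of the terms that enter the determinant.
That half of them suffice is the idea behind Seidel's proof of the asymptotic upper bound theorem for polytopes \cite{seidel}.
To account for terms that are not the largest ones, we use the sampling method of Clarkson and Shor \cite{clarksonshor}.

\section{The density of zeros}\label{sec:density}

We substitute $x=(e^{\theta_1},\dots,e^{\theta_n})$.
Consider a single equation and drop its index.
Write $c_a=\sigma_a\gamma_a$, where $\sigma_a:=\EE|c_a|$ is the \emph{scale} of the term, and put
$$\ell_a(\theta):=\langle a,\theta\rangle+\log\sigma_a,\qquad p_a(\theta):=\frac{e^{2\ell_a(\theta)}}{\sum_be^{2\ell_b(\theta)}}.$$
Each $\theta\in\RR^n$ orders the terms by the values $\ell_a(\theta)$. We define the \emph{rank} and the \emph{depth} of a term as
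$$k_a(\theta):=\#\{b\mid\ell_b(\theta)\ge\ell_a(\theta)\},\qquad d_a(\theta):=\max_b\ell_b(\theta)-\ell_a(\theta).$$
Then $p_a\le1/k_a$ and $p_a\le e^{-2d_a}$. Taking a weighted geometric mean gives
\begin{equation}\label{eq:rankdepth}
\sqrt{p_a}\le k_a^{-1/2+\eps}\,e^{-2\eps d_a}\qquad\text{for all }\eps\in[0,1/2].
\end{equation}
For $a_i\in A_i$, the symbols $p_{a_i},k_{a_i},d_{a_i}$ always refer to the $i$-th equation.

The next lemma is a Kac--Rice inequality.
For Gaussians, estimates of this kind are used in \cite{burgisser,ett}, and hypotheses similar to $L$-regularity appear in \cite{briquel}.
We need one external fact \cite[Theorem 1.2]{rv}: if $\gamma_1,\dots,\gamma_t$ are independent with densities bounded by $L$, and $\sum_ju_j^2=1$, then $\sum_ju_j\gamma_j$ has a density bounded by $\sqrt2L$.

\begin{lemma}\label{lem:density}
For $L$-regular coefficients we have $\EE Z(f)\le(\sqrt2L)^n\int_{\RR^n}\Phi(\theta)\,d\theta$, where
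$$\Phi(\theta):=\min_{b_i\in A_i}\ \sum_{a_i\in A_i}\sqrt{p_{a_1}\cdots p_{a_n}}\;\big|\det(a_1-b_1,\dots,a_n-b_n)\big|.$$
\end{lemma}
\begin{proof}
The functions $F_i:=\sum_a\gamma_{i,a}\sqrt{p_{a}}$ are positive multiples of the $f_i$, so they have the same non-degenerate zeros.
Near such a zero, $F=(F_1,\dots,F_n)$ is a diffeomorphism onto a neighborhood of the origin.
The number of these zeros in an open ball $B$ is therefore at most
$$\liminf_{\eta\to0}\int_B(2\eta)^{-n}\,\mathbf 1\{\|F\|_\infty\le\eta\}\,|\det(\nabla F_1,\dots,\nabla F_n)|\,d\theta .$$
By Fatou's lemma it is enough to show that the integrand has expectation at most $(\sqrt2L)^n\Phi(\theta)+O(\eta)$, uniformly in $\theta$.

Fix $\theta$ and points $b_i$ that attain the minimum in $\Phi(\theta)$.
With $\bar a_i:=\sum_{a\in A_i}p_aa$ we have $\nabla\sqrt{p_a}=\sqrt{p_a}\,(a-\bar a_i)$, and hence
\begin{equation}\label{eq:gradient}
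\nabla F_i=\sum_{a\in A_i}\gamma_{i,a}\sqrt{p_a}\,(a-b_i)+F_i\cdot(b_i-\bar a_i).
\end{equation}
The fact quoted above gives
$$\EE\big[|F_i|\,\mathbf 1\{|F_i|\le\eta\}\big]\le2\eta\cdot\sqrt2L\eta,\qquad
\EE\big[|\gamma_{i,a}|\,\mathbf 1\{|F_i|\le\eta\}\big]\le2\eta\cdot\sqrt2L.$$
For the second bound, replace the density $\phi$ of $\gamma_{i,a}$ by $|x|\phi(x)$, which is again a probability density bounded by $L$.

Now expand the determinant multilinearly according to \eqref{eq:gradient}, and use that the equations are independent.
The summands that involve some $b_i-\bar a_i$ contribute $O(\eta)$, because $\bar a_i\in\operatorname{conv}A_i$.
The others contribute at most $(\sqrt2L)^n\Phi(\theta)$.
\end{proof}

For the lower bounds we use an exact formula of Edelman and Kostlan \cite[Theorem 7.1]{ek}.
If all equations have the same support and centered Gaussian coefficients whose variances depend only on the exponent, then
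\begin{equation}\label{eq:ek}
\EE Z(f)=\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}}\int_{\RR^n}\sqrt{\det\Sigma(\theta)}\,d\theta,
\end{equation}
where $\Sigma(\theta)$ is the covariance matrix of a random exponent that equals $a$ with probability $p_a(\theta)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove a more general bound.
Suppose the equations are grouped into $m$ \emph{blocks}, where the $n_j$ equations of block $j$ have the same support, of size $\tau_j$, and the same scales.
We claim that, for an absolute constant $C_0$,
\begin{equation}\label{eq:blocks}
\EE Z(f)\le L^n\prod_{j=1}^m(C_0n_j^2)^{n_j+1}\,\tau_j^{(n_j+1)/2}.
\end{equation}
Theorem~\ref{thm:main} is the case in which every equation forms its own block.

The plan is to bound $\Phi$ in terms of ranks and depths only, and then to absorb the determinants by a change of variables.
We begin by setting up this change of variables.

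Let $G_1,\dots,G_N$ be finite sets of affine functions on $\RR^N$, of sizes $s_1,\dots,s_N$.
A tuple $g=(g_1,\dots,g_N)$ with $g_i\in G_i$ defines an affine map
$$D_g\colon\RR^N\to\RR^N,\qquad y\mapsto(g_1(y),\dots,g_N(y)).$$
We write $\det D_g$ for the determinant of its linear part, and we only consider tuples with $\det D_g\ne0$.
Let $k_i(g,y)$ be the number of $g'\in G_i$ with $g'(y)\ge g_i(y)$.
For a vector $K=(K_1,\dots,K_N)$ of positive integers, define
$$Q_g(K):=\{y\in\RR^N\mid k_i(g,y)\le K_i\text{ for all }i\},$$
and let $\mu_K(h)$ be the number of tuples $g$ with $h\in D_gQ_g(K)$.
For every measurable $\rho\ge0$ we then have
\begin{equation}\label{eq:change}
\sum_g|\det D_g|\int_{Q_g(K)}\rho(D_gy)\,dy=\int_{\RR^N}\mu_K(h)\,\rho(h)\,dh .
\end{equation}
From this we will derive, for all $\eps_1,\dots,\eps_N\in(0,1/2]$, the estimate
\begin{equation}\label{eq:star}\tag{$*$}
\sum_g|\det D_g|\int_{\RR^N}\prod_{i=1}^N\frac{e^{-\eps_i|g_i(y)|}}{k_i(g,y)^{1/2+\eps_i}}\,dy\le\prod_{i=1}^N\frac{44\sqrt{s_i}}{\eps_i^2}.
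\end{equation}

Let us first see that \eqref{eq:star} implies \eqref{eq:blocks}.
Fix $\theta$ and a block with $r$ equations, and put $\eps:=1/(8r)$.
In the definition of $\Phi$ we use the same point $b$ for all equations of this block.
We choose it from their support at random, with probability
$$q_b:=\frac{e^{-d_b/2}}S,\qquad\text{where }S:=\sum_ae^{-d_a/2}.$$
Every term $a$ satisfies $S\ge k_ae^{-d_a/2}$.
Given terms $b,a_1,\dots,a_r$, we take the geometric mean of these lower bounds, with weight $3/4$ for $b$ and weight $2\eps$ for each $a_i$.
The weights add up to one, so
$$q_b\le k_b^{-3/4}e^{-d_b/8}\prod_{i=1}^rk_{a_i}^{-2\eps}e^{\eps d_{a_i}}.$$
Combining this with \eqref{eq:rankdepth} and $\eps\le1/8$, we find
\begin{equation}\label{eq:weight}
q_b\sqrt{p_{a_1}\cdots p_{a_r}}\le\frac{e^{-\eps d_b}}{k_b^{1/2+\eps}}\prod_{i=1}^r\frac{e^{-\eps d_{a_i}}}{k_{a_i}^{1/2+\eps}}.
\end{equation}

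Next we add one variable $z_j$ for each block, so that $N=n+m$ and $y=(\theta,z)$.
For block $j$ we take $n_j+1$ copies of the set of functions $\ell_a(\theta)-z_j$, where $a$ runs through the support of the block.
These are our sets $G_1,\dots,G_N$, and each of them gets the $\eps$ of its block.
A tuple $g$ amounts to a term $a_i$ for every equation and a term $b_j$ for every block.
The numbers $k_i(g,y)$ are the ranks of these terms at $\theta$.
Subtracting the row of $b_j$ from the other rows of its block shows that
$$|\det D_g|=\big|\det(a_1-b_{j(1)},\dots,a_n-b_{j(n)})\big|,$$
where $j(i)$ is the block of equation $i$.

For fixed $\theta$, let $z_j$ range over the unit interval that starts at $\max_a\ell_a(\theta)$.
On this interval $|\ell_a(\theta)-z_j|\le d_a+1$.
So we may replace each $d_a$ in \eqref{eq:weight} by $|\ell_a(\theta)-z_j|$, at the cost of a factor $e^{(r+1)\eps}\le2$ per block.
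A minimum is at most an average, and thus $\int\Phi$ is at most $2^m$ times the left side of \eqref{eq:star}.
Lemma~\ref{lem:density} now gives
$$\EE Z(f)\le(\sqrt2L)^n\,2^m\prod_{j=1}^m\big(44\cdot64\,n_j^2\,\sqrt{\tau_j}\big)^{n_j+1},$$
which is \eqref{eq:blocks}.

The estimate \eqref{eq:star} rests on the following bound for the overlap of the images.

\begin{lemma}\label{lem:overlap}
For every $h\in\RR^N$ we have
$$\mu_K(h)\le(2e)^N\prod_{i=1}^N\sqrt{K_is_i}.$$
\end{lemma}
\begin{proof}
Write $\mathbf 1:=(1,\dots,1)$ and $Q_g:=Q_g(\mathbf 1)$.
This is the region where each $g_i$ is the unique largest function in $G_i$.
Choose $w\in\RR^N$ so that, for every tuple $g$, all coefficients in the expansion $w=\sum_i\lambda_i\nabla g_i$ are non-zero.
This only excludes finitely many hyperplanes.
Call $I(g):=\{i\mid\lambda_i>0\}$ the \emph{type} of $g$.
We show two things:
\begin{myenumerate}
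\item If $g\ne g'$ have the same type $I$, and they agree on $I$ or on its complement, then $D_gQ_g$ and $D_{g'}Q_{g'}$ are disjoint.
\item Let $\mu'(h)$ be the value of $\mu_{\mathbf 1}(h)$ for random subsets $G_i'\subseteq G_i$, where each element of $G_i$ is kept independently with probability $1/K_i$. Then $\mu_K(h)\le e^NK_1\cdots K_N\,\EE\mu'(h)$.
\end{myenumerate}
By (\textit{i}), a tuple of type $I$ with $h\in D_gQ_g$ is determined by its restriction to $I$, and also by its restriction to the complement.
Therefore
$$\mu_{\mathbf 1}(h)\le\sum_I\min\Big\{\prod_{i\in I}s_i,\ \prod_{i\notin I}s_i\Big\}\le2^N\sqrt{s_1\cdots s_N}.$$
Apply this to the sets $G_i'$.
They are independent and satisfy $\EE\sqrt{|G_i'|}\le\sqrt{s_i/K_i}$, so the lemma follows from (\textit{ii}).

Proof of (\textit{i}):
replacing $w$ by $-w$ if necessary, we may assume that $g_i=g_i'$ for all $i\notin I$.
Suppose that $D_gy=D_{g'}y'$ with $y\in Q_g$ and $y'\in Q_{g'}$.
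For every $i$ we have
$$g_i(y')\le g_i'(y')=g_i(y),$$
with equality if and only if $g_i=g_i'$.
Since $g\ne g'$, the inequality is strict for some $i\in I$. Hence
$$\langle w,y'-y\rangle=\sum_{i\in I}\lambda_i\big(g_i(y')-g_i(y)\big)<0.$$
Exchanging the roles of $g$ and $g'$ gives $\langle w,y-y'\rangle<0$, a contradiction.

Proof of (\textit{ii}):
let $g$ be counted by $\mu_K(h)$, and let $y:=D_g^{-1}h$.
Then $g$ is counted by $\mu'(h)$ whenever, for each $i$, the function $g_i$ is kept and the other $k_i(g,y)-1$ functions that are at least as large at $y$ are discarded.
This happens with probability at least
\[\prod_i\frac1{K_i}\Big(1-\frac1{K_i}\Big)^{K_i-1}\ge\prod_i\frac1{eK_i}.\qedhere\]
\end{proof}

To obtain \eqref{eq:star}, round each $k_i(g,y)$ up to the nearest power of two, $K_i$.
Then $k_i(g,y)^{-1/2-\eps_i}\le2K_i^{-1/2-\eps_i}$.
For each such $K$, apply \eqref{eq:change} and Lemma~\ref{lem:overlap} with $\rho(h)=\prod_ie^{-\eps_i|h_i|}$.
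Summing over $K$ bounds the left side of \eqref{eq:star} by
$$\prod_{i=1}^N\Big(2\cdot2e\sqrt{s_i}\cdot\frac2{\eps_i}\cdot\sum_{\nu\ge0}2^{-\nu\eps_i}\Big)\le\prod_{i=1}^N\frac{16e\sqrt{s_i}}{\eps_i^2},$$
where we used $1-2^{-\eps}\ge\eps/2$.
As $16e<44$, this proves \eqref{eq:star}, and with it \eqref{eq:blocks} and Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:unmixed}}\label{sec:unmixed}

In this section all implied constants may depend on $n$.

\subsection*{The lower bounds}
We degenerate to a triangulation of a cyclic polytope, in the manner of Viro's patchworking.
Take the exponents $a_j:=(j,j^2,\dots,j^n)$ with scales $\exp(-\lambda j^{n+1})$, where $j\in\{1,\dots,t\}$ and $\lambda$ is large.
Call a set $J\subseteq\{1,\dots,t\}$ of size $n+1$ \emph{good} if $\pi_J(x):=\prod_{j\in J}(x-j)$ is positive on $\{1,\dots,t\}\setminus J$.
Define $\theta_J\in\RR^n$ by
$$\pi_J(j)=j^{n+1}-\langle a_j,\theta_J\rangle+\text{const}.$$
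Up to a summand that does not depend on $j$, we have
$$\ell_{a_j}(\lambda\theta_J+\theta)=\langle a_j,\theta\rangle-\lambda\pi_J(j).$$
So a good set $J$ consists of the largest terms at $\lambda\theta_J$, and different good sets have different $\theta_J$.

As $\lambda\to\infty$, the matrix $\Sigma(\lambda\theta_J+\theta)$ converges, locally uniformly in $\theta$, to the matrix of the standard Gaussian system with support $\{a_j\mid j\in J\}$.
These $n+1$ exponents are affinely independent.
The limit system therefore has one zero if the kernel of its $n\times(n+1)$ coefficient matrix contains a positive vector, and no zero otherwise.
By symmetry the first case has probability $2^{-n}$.
Integrating in \eqref{eq:ek} over large disjoint balls around the points $\lambda\theta_J$ gives
$$\liminf_{\lambda\to\infty}\EE Z(f)\ge2^{-n}\cdot\#\{\text{good sets}\}.$$
For odd $n$, every union of $(n+1)/2$ disjoint pairs $\{j,j+1\}$ is good.
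For even $n$, so is every disjoint union of $\{1\}$ and $n/2$ such pairs.
In both cases there are $\Omega(t^{\lceil n/2\rceil})$ good sets.

For $n=1$ the lower bound reads $(t-1)/2$.
Taking $n$ such equations in separate variables gives the value $2^{-n}\prod_i(t_i-1)$ from the introduction.

\subsection*{The upper bounds}
With a single block, \eqref{eq:blocks} reads $E_n(t)=O(t^{(n+1)/2})$.
This settles the case of odd $n$.
For even $n$ the dimension $N=n+1$ is odd, and there Lemma~\ref{lem:overlap} can be sharpened.

\begin{lemma}\label{lem:odd}
If $N$ is odd, then
$$\mu_K(h)=O_N\Big(\max_j\sqrt{K_j/s_j}\cdot\prod_{i=1}^N\sqrt{K_is_i}\Big).$$
\end{lemma}
\begin{proof}
By step (\textit{ii}) in the proof of Lemma~\ref{lem:overlap}, it suffices to show
$$\mu_{\mathbf 1}(h)=O_N\Big(\sum_j\prod_{i\ne j}\sqrt{s_i}\Big).$$
We may assume that $s:=\min_is_i\ge1$.
Fix a type $I$, and let $M$ be the number of tuples of this type with $h\in D_gQ_g$.
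One of $I$ and its complement, call it $J$, has at least $(N+1)/2$ elements.
By step (\textit{i}), each of the $M$ tuples is determined by its restriction to $J$, and also $M\le\prod_{i\notin J}s_i$.

For $i\in J$, split $G_i$ into at most $2s_i/s$ groups of size at most $s$.
Choose one group $H_i$ for each $i\in J$, and consider the polyhedron
$$\{y\in\RR^N\mid g'(y)\le h_i\text{ for all }i\in J\text{ and }g'\in H_i\}.$$
Let $g$ be one of our tuples, with $g_i\in H_i$ for all $i\in J$.
Then $D_g^{-1}h$ lies in this polyhedron, and the tight inequalities there are exactly those of the $g_i$ with $i\in J$.
Different tuples therefore give points in the relative interiors of different faces.

By the upper bound theorem \cite{mcmullen,seidel}, a polyhedron in $\RR^N$ given by at most $Ns$ inequalities has $O_N(s^{(N-1)/2})$ faces.
Summing over the choices of groups yields
$$M=O_N\Big(s^{(N-1)/2-|J|}\prod_{i\in J}s_i\Big)=O_N\Big(\frac1s\prod_{i\in J}s_i\Big).$$
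The geometric mean of our two bounds for $M$ is $O_N(\sqrt{s_1\cdots s_N/s})$, as required.
\end{proof}

Now let $n$ be even, and put $\eps:=1/(3\log t)$, so that $\eps\le1/2$ and $t^\eps\le2$.
We follow Section~\ref{sec:main} with a single block, but choose $b$ with probability
$$q_b:=\frac{e^{-\eps d_b}}S,\qquad\text{where }S:=\sum_ae^{-\eps d_a}\ge1.$$
Given terms $a_0:=b$ and $a_1,\dots,a_n$, let $a_*$ be one of largest rank among them. Then
$$S\ge S^{1-\eps}\ge\big(k_{a_*}e^{-\eps d_{a_*}}\big)^{1-\eps}\ge\tfrac12k_{a_*}e^{-(\eps-\eps^2)d_{a_*}}.$$
By \eqref{eq:rankdepth} we also have $\sqrt{p_a}\le2k_a^{-1/2}e^{-\eps d_a}$.
Using $k_{a_*}\ge k_b$, we obtain
$$q_b\sqrt{p_{a_1}\cdots p_{a_n}}\le2^N\,k_{a_*}^{-1/2}\prod_{i=0}^nk_{a_i}^{-1/2}e^{-\eps^2d_{a_i}}.$$

Add the variable $z$ as before, and round the ranks up to powers of two.
For each resulting $K$, apply \eqref{eq:change} and Lemma~\ref{lem:odd} with $\rho(h)=\prod_ie^{-\eps^2|h_i|}$.
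All powers of the $K_i$ cancel, so each $K$ contributes $O(t^{n/2}\eps^{-2N})$ to $\int\Phi$.
There are $O((\log t)^N)$ choices of $K$.
Hence Lemma~\ref{lem:density} gives $E_n(t)=O(t^{n/2}(\log t)^{3N})$. \qed

\section{Proof of Theorem~\ref{thm:standard}}

\subsection*{The upper bound}
As in \cite{burgisser}, we cut $\RR^n$ into the $V_0$ normal cones at the vertices of the Minkowski sum.
Such a vertex has the form $b_1+\dots+b_n$ with $b_i\in A_i$.
All scales are equal, so on its normal cone $b_i$ is a largest term of the $i$-th equation.
There, each $a\in A_i$ has depth $d_a=|\langle a-b_i,\theta\rangle|$.

Put $\eps_i:=1/(3\log t_i)$.
Then $k_a^{2\eps_i}\le2$ for all $a\in A_i$, and \eqref{eq:rankdepth} gives
$$\sqrt{p_a}\le2\,k_a^{-1/2-\eps_i}e^{-\eps_id_a}.$$
Use these points $b_i$ in the definition of $\Phi$, and apply \eqref{eq:star} with $N=n$ and $G_i:=\{\langle a-b_i,\cdot\,\rangle\mid a\in A_i\}$.
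The integral of $\Phi$ over the cone is then at most $\prod_i2\cdot44\cdot9\sqrt{t_i}\,(\log t_i)^2$.
Summing over the cones and using Lemma~\ref{lem:density} proves (\textit{i}).

\subsection*{The counterexample}
We start with $n=2$.
As in the univariate example of \cite{jpsz}, the exponents are spread over many scales.
Let $s:=t-3$, and let $A_1=A_2$ consist of the points
$$a_l:=(2^l,2^{s-l}),\qquad l\in\{1,\dots,s\},$$
together with $(0,0)$, $(2^{s+1},0)$ and $(0,2^{s+1})$.
The last three points span a triangle that contains all $a_l$, so $V_0=3$.

For $1\le i$ and $i+2\le j\le s$, let $B_{ij}$ be the box of all $\theta=-(u,v)$ with
$$2^{-j}<u<2^{1-j},\qquad2^{i-s}<v<2^{i+1-s}.$$
These boxes are disjoint, and $B_{ij}$ has area $2^{i-j-s}$.
On $B_{ij}$ the weights $e^{2\langle a,\theta\rangle}$ of all terms are at most $1$.
The weight of $a_l$ is at least $e^{-8}$ if $i\le l\le j$.
It is at most $\exp(-2^{l-j+1})$ if $l>j$, and at most $\exp(-2^{i-l+1})$ if $l<i$.
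The total weight is thus at most $j-i+5\le4(j-i)$, and so
$$p_{a_l}\ge\frac{e^{-8}}{4(j-i)}\qquad\text{for }i\le l\le j.$$

For $i<l<j$, a direct computation gives
$$|\det(a_i-a_l,a_j-a_l)|=2^s(2^{j-i}-1)(1-2^{l-j})(1-2^{i-l})\ge2^{s+j-i-3}.$$
The matrix $\Sigma$ has the same determinant as $\sum_ap_a(1,a)(1,a)^\top$.
By the Cauchy--Binet formula, $\det\Sigma$ is therefore the sum of $p_ap_{a'}p_{a''}\det(a'-a,a''-a)^2$ over all triples of terms.
Keeping only the $j-i-1$ triples $\{a_i,a_l,a_j\}$ with $i<l<j$, we get
$$\sqrt{\det\Sigma}\ge c_1\,\frac{2^{s+j-i}}{j-i}\qquad\text{on }B_{ij},$$
where $c_1,c_2,\dots$ denote positive absolute constants.
Now \eqref{eq:ek} yields
$$\EE Z(f)\ge c_2\sum_{k=2}^{s-1}\frac{s-k}k\ge c_3\,t\log t .$$

For general $n$, take $\lfloor n/2\rfloor$ independent copies of this system in disjoint pairs of variables.
If $n$ is odd, add an equation with support $\{0,1\}$ in the last variable, which has a positive zero with probability $1/2$.
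The Minkowski sum is a product of triangles and at most one segment, so $V_0\le2^n$.
The expected numbers of zeros multiply, and hence
$$\EE Z(f)\ge\tfrac12(c_3\,t\log t)^{\lfloor n/2\rfloor},\qquad\text{while}\qquad\sqrt{t_1\cdots t_n}\le\sqrt2\,t^{\lfloor n/2\rfloor}.$$
This proves (\textit{ii}), and letting $t\to\infty$ refutes \eqref{eq:conj}. \qed

\small

\subsection*{Statement on AI use}
The results, proofs and text of this article were produced by an AI model.

\begin{thebibliography}{99}

\bibitem{bihan}
F.~Bihan.
Irrational mixed decomposition and sharp fewnomial bounds for tropical polynomial systems.
\emph{Discrete Comput. Geom.} 55 (2016).

\bibitem{bihansottile}
F.~Bihan and F.~Sottile.
New fewnomial upper bounds from Gale dual polynomial systems.
\emph{Mosc. Math. J.} 7 (2007).

\bibitem{briquel}
I.~Briquel and P.~B\"urgisser.
The real tau-conjecture is true on average.
\emph{Random Structures Algorithms} 57 (2020).

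\bibitem{burgisser}
P.~B\"urgisser.
Real zeros of mixed random fewnomial systems.
In \emph{Proceedings of ISSAC 2023}.

\bibitem{bet}
P.~B\"urgisser, A.~A. Erg\"ur and J.~Tonelli-Cueto.
On the number of real zeros of random fewnomials.
\emph{SIAM J. Appl. Algebra Geom.} 3 (2019).

\bibitem{clarksonshor}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.} 4 (1989).

\bibitem{ek}
A.~Edelman and E.~Kostlan.
How many zeros of a random polynomial are real?
\emph{Bull. Amer. Math. Soc.} 32 (1995).

\bibitem{ett}
A.~A. Erg\"ur, M.~L. Telek and J.~Tonelli-Cueto.
On the number of real zeros of random sparse polynomial systems.
arXiv:2306.06784.

\bibitem{haas}
B.~Haas.
A simple counterexample to Kouchnirenko's conjecture.
\emph{Beitr\"age Algebra Geom.} 43 (2002).

\bibitem{jpsz}
G.~Jindal, A.~Pandey, H.~Shukla and C.~Zisopoulos.
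How many zeros of a random sparse polynomial are real?
In \emph{Proceedings of ISSAC 2020}.

\bibitem{khovanskii}
A.~G. Khovanskii.
\emph{Fewnomials}.
American Mathematical Society, 1991.

\bibitem{mcmullen}
P.~McMullen.
The maximum numbers of faces of a convex polytope.
\emph{Mathematika} 17 (1970).

\bibitem{rv}
M.~Rudelson and R.~Vershynin.
Small ball probabilities for linear images of high-dimensional distributions.
\emph{Int. Math. Res. Not.} 2015, no.~19.

\bibitem{seidel}
R.~Seidel.
The upper bound theorem for polytopes: an easy proof of its asymptotic version.
\emph{Comput. Geom.} 5 (1995).

\bibitem{winter}
M.~Winter.
A relation between Mahler volume and flag number for convex polytopes.
arXiv:2610.09990.

\end{thebibliography}

\end{document}
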